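\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\domain}{Dom}
\DeclareMathOperator{\real}{Re}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\KK}{\mathcal{K}}

\allowdisplaybreaks

\keywords{Spherical mean, radial function, Hankel transform, oscillatory integral,
mixed norm estimate, two-weight estimate}

\subjclass[2020]{Primary: 44A12; Secondary: 42B37, 35Q05.}

\begin{document}

\title[Mixed norm estimates for spherical means: a short proof]
{A short proof of the two-weight mixed norm estimates for generalized spherical means
of radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciaurri, Nowak and Roncal on two-weight mixed norm
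estimates for generalized spherical means of radial functions, endpoint cases included.
The original proof evaluates the kernel in terms of Legendre functions. We instead integrate by
parts in the integral defining the kernel and obtain one majorant valid for all the parameters.
The theorem then follows from the inequalities of Minkowski, Young and Hardy--Littlewood--Sobolev.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $J_{\lambda}$ be the Bessel function of order $\lambda$, and put
$j_{\lambda}(s)=s^{-\lambda}J_{\lambda}(s)$. The generalized spherical mean of order $\beta$ and
radius $t>0$ in $\mathbb{R}^n$ is the Fourier multiplier operator with symbol
$m_{\alpha,\beta}(t|\xi|)$, where
$$
m_{\alpha,\beta}(s)=2^{\alpha+\beta}\Gamma(\alpha+\beta+1)\,j_{\alpha+\beta}(s),
\qquad \alpha=n/2-1.
$$
It averages over spheres when $\beta=0$ and over balls when $\beta=1$. For general $\beta$ it solves
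a Cauchy problem for the Euler--Poisson--Darboux equation.

Stein \cite{Stein} used this family to prove the spherical maximal theorem, and B\"orjeson \cite{Bor}
estimated it in mixed Lebesgue and Sobolev spaces. On radial functions the means become
one-dimensional integral operators $M_t^{\alpha,\beta}$, which make sense for every $\alpha>-1$.
For these, Ciaurri, Nowak and Roncal \cite[Theorem 6.5]{CNR} proved the estimate
\begin{equation} \label{mix}
\Big\| \big\| M_t^{\alpha,\beta}f(x)\big\|_{L^r(t^{\rho}dt)}\, x^{-B} \Big\|_{L^q(d\mu_{\alpha})}
\lesssim \big\| f(x)\, x^{A} \big\|_{L^p(d\mu_{\alpha})},
\qquad d\mu_{\alpha}(x)=x^{2\alpha+1}dx,
\end{equation}
for $1\le r<\infty$ and a wide range of the other parameters, and they derived weighted Strichartz
estimates from it. The maximal operator, which corresponds to $r=\infty$, was treated later in
\cite{CNR2,NRS}; see also the survey \cite{Ron}.

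The proof in \cite{CNR}, which is the only one we know of, has three stages. First, the kernel of
$M_t^{\alpha,\beta}$ is expressed through Legendre functions and estimated by means of their
asymptotics. These change on certain lines in the $(\alpha,\beta)$ plane, where they have to be derived
separately. Next, the bounds are integrated in $t$ over four regions, in three regimes of
$\alpha+\beta$. Finally, the resulting positive operator is split into Hardy type operators and local
operators, which are studied one at a time.

The purpose of this note is to prove the same theorem without evaluating the kernel. Integration by
parts bounds the kernel by a superposition, over frequencies $y>0$, of bumps in $t$ of width $1/y$
centered at $|x\pm z|$. We take the $L^r(t^{\rho}dt)$ norm of each bump \emph{before} integrating in
$y$, so the singularities of the kernel never have to be identified. What remains is one integral of a
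product of powers, and after that one convolution on the multiplicative group $(0,\infty)$.
The only facts we quote about Bessel functions are Hankel's bound for large arguments and, for the
single endpoint $(\beta,r,p,q)=(0,1,1,\infty)$, Sonine's formula for the ordinary spherical mean.
The proof uses no result of \cite{CNR}.

Several of the ideas are borrowed. The reduction of \eqref{mix} to the time norm of the kernel comes
from \cite{CNR}, and the bounds in Proposition \ref{prop:time} below are contained in
\cite[Theorem 5.1]{CNR}; it is their proof that is different. Splitting a Bessel function into two
waves and integrating by parts is standard. The closest instance known to us is the kernel estimate of
Garrig\'os and Seeger \cite[Proposition 3.1]{GS} for compactly supported Hankel multipliers.
The final convolution argument follows the proof of the radial Stein--Weiss inequality by De N\'apoli,
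Drelichman and Dur\'an \cite{DDD}. Our method gives upper bounds only. It does not recover the two-sided
kernel estimates of \cite{CNR}, which are of separate interest but are not needed for \eqref{mix}.

\subsection{The integral operators $M_t^{\alpha,\beta}$}
We always assume that
$$
\alpha>-1, \qquad \alpha+\beta>-1/2,
$$
and we write $d=2\alpha+2>0$. Following \cite{CNR}, let
\begin{align} \label{ker}
K_t^{\alpha,\beta}(x,z) & =\int_0^{\infty} m_{\alpha,\beta}(ty)\,j_{\alpha}(xy)\,j_{\alpha}(zy)\,
d\mu_{\alpha}(y), \\ \nonumber
M_t^{\alpha,\beta}f(x) & =\int_0^{\infty}K_t^{\alpha,\beta}(x,z)f(z)\,d\mu_{\alpha}(z).
\end{align}
The first integral is improper at infinity; we show below that it converges for $t\neq|x\pm z|$.
A function $f$ belongs to $\domain M_t^{\alpha,\beta}$ if the second integral is absolutely convergent
for almost every $x$. The kernel is symmetric in $x$ and $z$, and a change of variable gives
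\begin{equation} \label{homo}
K_{st}^{\alpha,\beta}(sx,sz)=s^{-d}K_t^{\alpha,\beta}(x,z), \qquad s>0.
\end{equation}

\subsection{Structure of the note and notation}
The majorant of the kernel is obtained in Section \ref{sec:point}. We integrate it in $x$ in
Section \ref{sec:dom}, to see on which functions $M_t^{\alpha,\beta}$ is defined, and in $t$ in
Section \ref{sec:time}. The main result, Theorem \ref{thm:main}, is stated and proved in
Section \ref{sec:mixed}.

We put $\mathbb{R}_+=(0,\infty)$, $\mathbb{N}=\{0,1,2,\ldots\}$ and
$$
\br{s}=1+|s|.
$$
Maximum and minimum are denoted by $\vee$ and $\wedge$, and $p'$ is the exponent conjugate to $p$.
Constants implicit in $\lesssim$ and $\simeq$ may depend on fixed parameters. The space
$L^p(x^{Ap}d\mu_{\alpha})$ consists of those $f$ for which $x^Af\in L^p(d\mu_{\alpha})$, also when
$p=\infty$.

\section{A pointwise kernel estimate} \label{sec:point}

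Let $D=y\frac{d}{dy}$. Given a positive continuous function $w$ on $\mathbb{R}_+$, we write $g\in S(w)$
if $g$ is smooth on $\mathbb{R}_+$ and
$$
|D^kg(y)|\le C_k\,w(y), \qquad y>0, \quad k\in\mathbb{N}.
$$
By the Leibniz rule, $S(w_1)S(w_2)\subset S(w_1w_2)$. Since $D$ commutes with dilations, $g\in S(w)$
implies $g(s\,\cdot)\in S(w(s\,\cdot))$ for all $s>0$, with the same constants $C_k$.

\subsection{Two standard lemmas}

\begin{lema} \label{lem:bes}
For each $\lambda\in\mathbb{R}$ there is $\psi_{\lambda}\in S(\br{y}^{-\lambda-1/2})$ such that
$$
j_{\lambda}(y)=\real\big(e^{iy}\psi_{\lambda}(y)\big), \qquad y>0.
$$
\end{lema}

\begin{proof}
The Hankel function $H^{(1)}_{\lambda}=J_{\lambda}+iY_{\lambda}$ is holomorphic in the half-plane
$\real\zeta>0$, and there $e^{-i\zeta}H^{(1)}_{\lambda}(\zeta)=\mathcal{O}(|\zeta|^{-1/2})$ as
$|\zeta|\to\infty$; see \cite[\S 7.2]{Wat}. Take a smooth real $\chi$ equal to $0$ on $(0,1]$ and to
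$1$ on $[2,\infty)$, and set
$$
\psi_{\lambda}(y)=e^{-iy}y^{-\lambda}\big(J_{\lambda}(y)+i\chi(y)Y_{\lambda}(y)\big).
$$
The identity holds because $J_{\lambda}$ and $Y_{\lambda}$ are real on $\mathbb{R}_+$.
As $j_{\lambda}$ is entire, $\psi_{\lambda}$ is smooth on $[0,\infty)$. For large $y$, Cauchy's
estimates on the disc $|\zeta-y|\le y/2$ give
$|y^k\psi_{\lambda}^{(k)}(y)|\lesssim y^{-\lambda-1/2}$ for each $k$.
\end{proof}

\begin{lema} \label{lem:osc}
Let $g\in S(w)$, where $w(y)=\mathcal{O}(y^{d-1})$ as $y\to0^+$ and $w(y)\to0$ as $y\to\infty$.
Then, for real $\omega\neq0$ and any integer $N\ge2$, the improper integral on the left below
converges and
$$
\bigg|\int_0^{\infty}e^{i\omega y}g(y)\,dy\bigg|\lesssim\int_0^{\infty}\br{\omega y}^{-N}w(y)\,dy.
$$
The implicit constant depends only on $N$ and the constants $C_k$ of $g$.
\end{lema}

\begin{proof}
Since $(ye^{i\omega y})'=(1+i\omega y)e^{i\omega y}$, integration by parts gives
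$$
\int_0^{\infty}e^{i\omega y}g(y)\,dy=\int_0^{\infty}e^{i\omega y}g_1(y)\,dy,
\qquad g_1=-D\Big(\frac{g}{1+i\omega y}\Big),
$$
if either integral converges. Indeed, the boundary term is at most $C_0(y\wedge|\omega|^{-1})w(y)$
in modulus, so it vanishes at both ends. We have $(1\pm iy)^{-1}\in S(\br{y}^{-1})$, and hence
$g_1\in S(\br{\omega y}^{-1}w)$ with constants independent of $\omega$. After $N$ such steps we reach
an absolutely convergent integral with the required bound.
\end{proof}

\subsection{A majorant of $K_t^{\alpha,\beta}(x,z)$}

\begin{propo} \label{prop:point}
Fix an integer $N\ge2$. For $t,x,z>0$ with $t\neq|x\pm z|$ the integral \eqref{ker} converges and,
uniformly in these variables,
\begin{equation} \label{maj}
\big|K_t^{\alpha,\beta}(x,z)\big|\lesssim\sum_{c=|x\pm z|}\int_0^{\infty}
\br{(t-c)y}^{-N}\br{ty}^{-\alpha-\beta-1/2}\big(\br{xy}\br{zy}\big)^{-\alpha-1/2}\,y^{d-1}\,dy.
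\end{equation}
\end{propo}

\begin{proof}
Apply Lemma \ref{lem:bes} to the three Bessel functions in \eqref{ker}. The integrand becomes a sum of
eight terms $e^{i\omega y}g(y)$, where $\omega=\pm t\pm x\pm z$ and
$$
g\in S(w), \qquad w(y)=\br{ty}^{-\alpha-\beta-1/2}\big(\br{xy}\br{zy}\big)^{-\alpha-1/2}y^{d-1},
$$
with constants independent of $t,x,z$. At infinity $w(y)=\mathcal{O}(y^{-\alpha-\beta-1/2})$, which
tends to $0$. Moreover, $|\omega|\ge|t-c|>0$ for $c=x+z$ or for $c=|x-z|$. It remains to apply
Lemma \ref{lem:osc} to each term.
\end{proof}

\section{The domain of $M_t^{\alpha,\beta}$} \label{sec:dom}

A bound on a norm in $t$ gives absolute convergence only for almost every $t$.
The next result gives it for every $t$.

\begin{propo} \label{prop:dom}
If $\int_0^{\infty}|f(z)|\br{z}^{-d}\,d\mu_{\alpha}(z)<\infty$, then $f\in\domain M_t^{\alpha,\beta}$
for each $t>0$.
\end{propo}

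\begin{proof}
Fix $t$ and a compact interval $I\subset\mathbb{R}_+\setminus\{t\}$, and let constants depend on both.
By Tonelli's theorem it suffices to show that
$$
\int_I\big|K_t^{\alpha,\beta}(x,z)\big|\,dx\lesssim\br{z}^{-d}, \qquad z>0.
$$
We use \eqref{maj} with $N>d+1$. Let $c=|x\pm z|$. Uniformly in $x\in I$, we have $|t-c|\to|t-x|$ as
$z\to0^+$ and $|t-c|/z\to1$ as $z\to\infty$. So there is $R>1$ such that $|t-c|\simeq\br{z}$ for
$x\in I$ and $z\notin[1/R,R]$.

\noindent\textbf{Case 1.} $z\notin[1/R,R]$. Here $x,z\lesssim|t-c|$. Since $-\alpha-\beta-1/2<0$ and
$-\alpha-1/2<1/2$, the integral in \eqref{maj} is controlled by
$$
\int_0^{\infty}\br{(t-c)y}^{1-N}y^{d-1}\,dy\simeq|t-c|^{-d}\simeq\br{z}^{-d}.
$$

\noindent\textbf{Case 2.} $z\in[1/R,R]$. Here $t\simeq x\simeq z\simeq1$. Since
$\int_I\br{(t-|x\pm z|)y}^{-N}dx\lesssim1\wedge y^{-1}$, we get
$$
\int_I\big|K_t^{\alpha,\beta}(x,z)\big|\,dx\lesssim
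\int_0^1y^{d-1}\,dy+\int_1^{\infty}y^{-\alpha-\beta-3/2}\,dy,
$$
and both integrals are finite.
\end{proof}

\section{The norm of the kernel in the time variable} \label{sec:time}

For $1\le r<\infty$ and $\rho\in\mathbb{R}$, set
\begin{equation} \label{par}
\sigma=\frac{\rho+1}{r}, \qquad \eta=\beta+\frac1r-1, \qquad
\varepsilon=\alpha+\beta-\frac12+\frac1r=\eta+\alpha+\frac12,
\end{equation}
and
$$
\KK(x,z)=\big\|K_t^{\alpha,\beta}(x,z)\big\|_{L^r(t^{\rho}dt)}.
$$
The function $\KK$ is symmetric and, by \eqref{homo}, homogeneous of degree $\sigma-d$.
Thus it is enough to estimate $\KK(1,z)$ for $0<z<1$. For $0<s\le2$ write
$$
h_{\theta}(s)=\begin{cases} s^{\theta\wedge0}, & \theta\neq0,\\ \log(4/s), & \theta=0.\end{cases}
$$
Each $h_{\theta}$ is non-increasing and bounded below by a positive constant.

\begin{propo} \label{prop:time}
Assume that $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $0<\sigma<d$, then
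$$
\KK(1,z)\lesssim\begin{cases} h_{\eta}(z), & 0<z\le1/2,\\ h_{\sigma-1}(1-z), & 1/2<z<1.\end{cases}
$$
\item[(b)] If $(\beta,r)=(0,1)$ and $1<\sigma\le d$, then $\KK(1,z)\lesssim1$ for $0<z<1$.
\end{itemize}
\end{propo}

The proof rests on two elementary integrals.

\begin{lema} \label{lem:int}
Fix $\gamma,\theta\in\mathbb{R}$, and assume that $\sigma>0$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $N\ge|\gamma+\rho/r|+2$, then
$$
\big\|\br{(t-c)y}^{-N}\br{ty}^{\gamma}\big\|_{L^r(t^{\rho}dt)}
\lesssim y^{-\sigma}\br{cy}^{\gamma+\rho/r}, \qquad c,y>0.
$$
\item[(b)] We have
$$
\int_1^{\infty}y^{-\theta}\br{sy}^{\theta-\varepsilon}\,\frac{dy}{y}\lesssim h_{\theta}(s),
\qquad 0<s\le2.
$$
\end{itemize}
\end{lema}

\begin{proof}
Put $u=ty$, $v=cy$ and $\tau=\gamma r+\rho$. By Peetre's inequality
$\br{u}^{\tau}\le\br{v}^{\tau}\br{u-v}^{|\tau|}$, the $r$th power of the norm in (a) is
$$
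y^{-\rho-1}\int_0^{\infty}\br{u-v}^{-Nr}\br{u}^{\tau}\Big(\frac{u}{\br{u}}\Big)^{\rho}du
\le y^{-\rho-1}\br{v}^{\tau}\int_0^{\infty}\br{u-v}^{-2}\Big(\frac{u}{\br{u}}\Big)^{\rho}du.
$$
Since $\rho>-1$, the function $(u/\br{u})^{\rho}$ is integrable on $(0,1)$, and it is bounded on
$(1,\infty)$. So the last integral is bounded in $v$, which proves (a).

In (b), the range $y<4/s$ contributes $\simeq\int_1^{4/s}y^{-\theta-1}dy\lesssim h_{\theta}(s)$.
The range $y>4/s$ contributes
$\simeq s^{\theta-\varepsilon}\int_{4/s}^{\infty}y^{-\varepsilon-1}dy\simeq s^{\theta}
\lesssim h_{\theta}(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:time}]
We start with (a). Take $N$ large in \eqref{maj}, and apply Minkowski's integral inequality and
Lemma \ref{lem:int}(a) with $\gamma=-\alpha-\beta-1/2$. As $\gamma+\rho/r=\sigma-1-\varepsilon$,
this gives
$$
\KK(1,z)\lesssim\sum_{c=1\pm z}\int_0^{\infty}y^{d-\sigma}\br{cy}^{\sigma-1-\varepsilon}
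\big(\br{y}\br{zy}\big)^{-\alpha-1/2}\,\frac{dy}{y}.
$$
The integral over $(0,1)$ is bounded because $\sigma<d$. Consider now $y>1$.

\noindent\textbf{Case 1.} $z\le1/2$. Then $\br{cy}\simeq\br{y}\simeq y$. By \eqref{par}, the function
integrated against $dy/y$ is comparable to $y^{-\eta}\br{zy}^{\eta-\varepsilon}$, and
Lemma \ref{lem:int}(b) gives the bound $h_{\eta}(z)$.

\noindent\textbf{Case 2.} $z>1/2$. Then $\br{zy}\simeq\br{y}\simeq y$. The same function is now
comparable to $y^{1-\sigma}\br{cy}^{\sigma-1-\varepsilon}$, and Lemma \ref{lem:int}(b) gives the bound
$h_{\sigma-1}(c)\le h_{\sigma-1}(1-z)$.

In (b) we have $\alpha>-1/2$. Sonine's formula \cite[\S 13.46(3)]{Wat} states that
$$
K_t^{\alpha,0}(x,z)=C_{\alpha}\,\Delta^{2\alpha-1}(txz)^{-2\alpha}, \qquad |x-z|<t<x+z,
$$
where $C_{\alpha}>0$ and $\Delta$ is the area of the triangle with sides $t,x,z$, and that the kernel
vanishes for $t<|x-z|$ and for $t>x+z$. Let $x=1$ and substitute $t^2=1+z^2-2z\cos\varphi$. Then
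$2\Delta=z\sin\varphi$, $t\,dt=z\sin\varphi\,d\varphi$ and $t\ge\sin\varphi$. Therefore
$$
\KK(1,z)\simeq\int_0^{\pi}t^{\sigma-d}(\sin\varphi)^{d-2}\,d\varphi
\le\int_0^{\pi}(\sin\varphi)^{\sigma-2}\,d\varphi<\infty,
$$
where we used $\sigma\le d$ and then $\sigma>1$.
\end{proof}

\section{Mixed norm estimates} \label{sec:mixed}

We can now prove \cite[Theorem 6.5]{CNR}. The conditions are labeled as in that paper. The assumption
$\rho>-1$ is tacit there, and it excludes no case in which \eqref{mix} is true; see
Remark \ref{rem:rho}.

\begin{thm}[Ciaurri, Nowak and Roncal] \label{thm:main}
Let $\alpha>-1$, $\beta>-\alpha-1/2$, $1\le p,q\le\infty$, $1\le r<\infty$, $A,B\in\mathbb{R}$ and
$\rho>-1$. Suppose that
\begin{equation} \label{conds}
\alpha+\beta>\frac12-\frac1r \qquad\text{and}\qquad
\Big[\frac{\rho+1}{r}<2\alpha+2\;\;\text{if}\;\;{-\beta}\notin\mathbb{N}\Big],
\end{equation}
and that
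\begin{itemize}
\item[(C1)] $p\le q$;
\item[(C2)] $\frac1q=\frac1p+\frac1{2\alpha+2}\big(A+B-\frac{\rho+1}{r}\big)$;
\item[(C3)] $\big(A-\frac{2\alpha+2}{p'}\big)\vee\big(B-\frac{2\alpha+2}{q}\big)
<\big(\beta+\frac1r-1\big)\wedge0$, with equality also allowed when $(p,q)=(1,\infty)$ and
$[\beta=0$ or $\beta+\frac1r\neq1]$;
\item[(C4)] $\frac1q\ge\frac1p-\frac{\rho+1}{r}$, with strict inequality when $p=1$ or $q=\infty$.
\end{itemize}
Then $L^p(x^{Ap}d\mu_{\alpha})\subset\domain M_t^{\alpha,\beta}$ for each $t>0$, and \eqref{mix} holds
uniformly in $f\in L^p(x^{Ap}d\mu_{\alpha})$.
\end{thm}

\begin{proof}
In the notation \eqref{par} we have $\sigma>0$ and $\varepsilon>0$. Put
$$
a=\frac{d}{p'}-A, \qquad b=\frac{d}{q}-B, \qquad F(z)=z^{A+d/p}|f(z)|.
$$
With the same provisos about equality, (C2), (C3) and (C4) become
$$
a+b=d-\sigma, \qquad (a\wedge b)+(\eta\wedge0)>0, \qquad \sigma\ge\frac1p-\frac1q.
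$$
In particular $a,b\ge0$, and $a,b>0$ unless $(p,q)=(1,\infty)$. The right-hand side of \eqref{mix} is
$\|F\|_{L^p(dz/z)}$, and $|f(z)|\,d\mu_{\alpha}(z)=z^aF(z)\,dz/z$.

We have $0\le a\le d-\sigma<d$, with $a>0$ if $p>1$. Hence $z^a\br{z}^{-d}\in L^{p'}(dz/z)$, and the
assertion about the domain follows from H\"older's inequality and Proposition \ref{prop:dom}.

By Minkowski's integral inequality, the left-hand side of \eqref{mix} is at most the $L^q(dx/x)$ norm of
\begin{equation} \label{conv}
\int_0^{\infty}x^bz^a\,\KK(x,z)F(z)\,\frac{dz}{z}
=\int_0^{\infty}\Phi\Big(\frac zx\Big)F(z)\,\frac{dz}{z}.
\end{equation}
Here we used that $x^bz^a\KK(x,z)$ is homogeneous of degree $0$. By the symmetry of $\KK$,
$$
\Phi(s)=s^a\KK(1,s), \qquad \Phi(1/s)=s^b\KK(1,s), \qquad 0<s<1.
$$
It remains to show that the convolution \eqref{conv} is bounded from $L^p(dz/z)$ to $L^q(dx/x)$.

\noindent\textbf{Case 1.} $(p,q)\neq(1,\infty)$. Now (C3) is strict and $\sigma=d-a-b<d$.
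By Proposition \ref{prop:time}(a), there is $\delta>0$ such that
$$
\Phi(s)+\Phi(1/s)\lesssim
\begin{cases} s^{\delta}, & 0<s\le1/2,\\ h_{\sigma-1}(1-s), & 1/2<s<1.\end{cases}
$$
Let $1/\ell=1-1/p+1/q$, so that $1\le\ell<\infty$ by (C1). If $\sigma>1/p-1/q$, then
$(\sigma-1)\ell>-1$. Thus $\Phi\in L^{\ell}(ds/s)$, and Young's inequality applies.

If $\sigma=1/p-1/q$, then $1<p<q<\infty$, by (C4) and since $\sigma>0$. So $\sigma<1$, and the bound
above gives $\Phi(s)\lesssim|\log s|^{\sigma-1}$ for all $s\neq1$. We pass to the variables $\log x$ and
$\log z$ and use the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{SI}:
convolution with $|u|^{\sigma-1}$ is bounded from $L^p(\mathbb{R})$ to $L^q(\mathbb{R})$ when
$1<p<q<\infty$ and $\sigma=1/p-1/q$.

\noindent\textbf{Case 2.} $(p,q)=(1,\infty)$. We must check that $\Phi$ is bounded. By (C4),
$\sigma>1$. If $(\beta,r)=(0,1)$, then Proposition \ref{prop:time}(b) suffices, because $a,b\ge0$ and
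$\sigma=d-a-b\le d$.

Let $(\beta,r)\neq(0,1)$. Then $\sigma<d$. For $-\beta\notin\mathbb{N}$ this is assumed in
\eqref{conds}, while for $-\beta\in\mathbb{N}$ we have $\eta<0$ and so $a,b\ge-\eta>0$.
By Proposition \ref{prop:time}(a), $\Phi(s)+\Phi(1/s)$ is bounded for $1/2<s<1$ and is controlled by
$s^{a\wedge b}h_{\eta}(s)$ for $s\le1/2$. The last function is bounded by (C3). Note that when
$\eta=0$ we have $\beta\neq0$, so (C3) is strict and absorbs the logarithm.
\end{proof}

\begin{remark} \label{rem:rho}
In the arXiv version of \cite{CNR}, the condition $\rho>-1$ appears in Theorem 6.2(i), on which
Theorem 6.5 relies, but it is not repeated in Theorem 6.5. It follows from (C1) and (C4), except that
these formally admit $\rho=-1$ when $1<p=q<\infty$. For $\rho=-1$, however, \eqref{mix} fails whatever
the other parameters are. To see this, take a non-zero $f\in C_c^{\infty}(\mathbb{R}_+)$. Then
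$M_t^{\alpha,\beta}f$ has the multiplier representation
$$
M_t^{\alpha,\beta}f(x)=\int_0^{\infty}m_{\alpha,\beta}(ty)\,\mathcal{H}_{\alpha}f(y)\,
j_{\alpha}(xy)\,d\mu_{\alpha}(y),
$$
where the Hankel transform $\mathcal{H}_{\alpha}f(y)=\int_0^{\infty}f(z)j_{\alpha}(zy)\,d\mu_{\alpha}(z)$
is bounded and rapidly decreasing (see \cite[Proposition 1.1]{CNR}, which we use only in this remark).
The multiplier $m_{\alpha,\beta}$ is bounded and tends to $1$ at the origin. By dominated convergence
and Hankel inversion, $M_t^{\alpha,\beta}f(x)\to f(x)$ as $t\to0^+$. Hence
$\|M_t^{\alpha,\beta}f(x)\|_{L^r(dt/t)}=\infty$ wherever $f(x)\neq0$.
\end{remark}

\end{document}
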